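\documentclass[reqno]{amsart}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\sF}{{\mathcal{F}}}
\newcommand{\sG}{{\mathcal{G}}}
\newcommand{\sH}{{\mathcal{H}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sS}{{\mathcal{S}}}
\newcommand{\sT}{{\mathcal{T}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Levi-flat hypervarieties with local first integrals]{Algebraicity of Levi-flat hypervarieties with local first integrals}
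\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a singular real-analytic Levi-flat hypersurface in $\bP^n$, $n\geq 4$, with local meromorphic first integrals lies in the pullback of a real-algebraic curve by a rational function. This removes the assumption of infinitely many compact leaves from a theorem of Lebl. The statement is false in $\bP^2$, where we give an example with three singular points and dense leaves. The case of $\bP^3$ is left open. We also show that without local first integrals, Chow's theorem for Levi-flat hypersurfaces fails in every dimension.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

The aim of this paper is to decide when a singular Levi-flat hypersurface of complex projective space is algebraic, with nothing assumed about its leaves.

We use the terminology of Lebl~\cite{Lebl}. A \emph{hypervariety} $H\subset\bP^n$ is a closed set of real dimension $2n-1$ that is locally the zero set of a real-analytic function. No global defining function is assumed. We write $H^*$ for the set of points near which $H$ is a smooth hypersurface, and call $H$ \emph{Levi-flat} if $H^*$ is foliated by complex hypersurfaces. A leaf is \emph{compact} if its closure is a complex hypersurface of $\bP^n$. Lins Neto~\cite{LN} showed that such an $H$ is necessarily singular when $n\geq 3$.

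The main theorem of~\cite{Lebl} says that an irreducible Levi-flat hypervariety comes from a real-algebraic curve and a rational function under two hypotheses: it has local meromorphic first integrals, and it has infinitely many compact leaves. Fern\'andez-P\'erez, Mol and Rosas~\cite{FMR} replaced the first hypothesis by the bound $2n-4$ on the dimension of the singular set, assuming that all leaves are compact. Sc\'ardua~\cite{Scardua} recently obtained a rational first integral for $n\geq 3$ under several other conditions. Among them, the dicritical set must be irreducible and generically a local product, and a local first integral must take a single value on each generic global leaf. In all these results, a hypothesis prevents a leaf from returning densely. We show that for $n\geq 4$ no such hypothesis is needed.

\begin{thm} \label{mainthm}
Let $H\subset\bP^n$, $n\geq 4$, be a Levi-flat hypervariety. Suppose that near every point of $\overline{H^*}$ there is a nonconstant meromorphic function that is constant along the leaves of $H^*$.

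Then all leaves of $H^*$ are compact, and there are a rational function $R$ on $\bP^n$ and a real-algebraic curve $S\subset\bP^1$ such that $\overline{H^*}\subset\overline{R^{-1}(S)}$. The set $\overline{H^*}$ is semialgebraic.
\end{thm}

By a theorem of Cerveau and Lins Neto~\cite{CLN}, the hypothesis holds whenever $H$ is tangent to a holomorphic foliation. Hence a codimension one foliation of $\bP^n$, $n\geq 4$, has a rational first integral if and only if it is tangent to some real-analytic hypervariety.

One would like to have the theorem for all $n\geq 2$, or with no hypothesis at all. Neither is possible.

\begin{thm} \label{planethm}
There is an irreducible Levi-flat hypervariety $H\subset\bP^2$ with exactly three singular points and with local meromorphic first integrals everywhere, all of whose leaves are dense in $H$. It lies in no proper real-algebraic subvariety.
\end{thm}

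\begin{thm} \label{nochowthm}
For every $n\geq 3$ there is a Levi-flat hypervariety in $\bP^n$ that has noncompact leaves and lies in no proper real-algebraic subvariety.
\end{thm}

Theorem~\ref{planethm} supplies a noncompact leaf of a foliation of $\bP^2$ with semianalytic closure, whose existence is raised in the introduction of~\cite{Lebl}. A nonalgebraic hypervariety in $\bP^2$, with compact leaves and without local first integrals, was found by Lebl~\cite{Lebl15}. We do not know whether Theorem~\ref{mainthm} holds for $n=3$; see Remark~\ref{rem:three}.

To prove Theorem~\ref{mainthm} we continue a local first integral along a compact curve of degenerate singularities. When such singularities form a Kupka component, a rational first integral is known to exist (see~\cite{Brunella}). In general the field of local first integrals jumps at finitely many points of the curve, and continuation produces a family of algebraic correspondences of $\bP^1$. They preserve a real-algebraic curve determined by $H$. If this curve is stable under its own Schwarz reflection, we obtain a group acting on a circle, and we adapt Fulton's argument on nodal curves~\cite{Fulton}. If it is not, the correspondences preserve a harmonic function and have polynomial growth, and we use self-intersection numbers in the spirit of Nori~\cite{Nori}.

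The paper is organized as follows. In \S~\ref{basicsec} we describe $H$ near its degenerate singularities. In \S~\ref{extsec} we prove an extension lemma, and in \S~\ref{schwarzsec} we study the Schwarz reflection. The two cases are treated in \S~\ref{realsec} and \S~\ref{harmsec}. Finally, \S~\ref{examplesec} contains the examples.

\section{Basic properties} \label{basicsec}

Until \S~\ref{examplesec}, $H$ is as in Theorem~\ref{mainthm} and $M=\overline{H^*}$. The components of $\bP^n\setminus M$ are Stein, and the Levi foliation extends to a singular holomorphic foliation $\sF$ of $\bP^n$ with $\operatorname{codim}\sing(\sF)\geq 2$. This is \cite[Lemma~7.2 and Theorem~7.1]{Lebl}, whose proofs do not use irreducibility. Put $X=\bP^n\setminus\sing(\sF)$, a simply connected manifold.

Let $K_x$ be the field of germs at $x$ of meromorphic first integrals of $\sF$, constants included. A meromorphic germ that is algebraic over $K_x$ belongs to $K_x$. Let $Z$ be the set of $x\in M$ that are points of indeterminacy of some element of $K_x$. We call these the \emph{degenerate singularities}. For $x\in Z$ we have $K_x=\C(F_x)$ for a germ $F_x$, indeterminate at $x$ and unique up to a M\"obius transformation \cite[Part~V]{CM}.

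The following is essentially \cite[Lemma~2.4]{FMR}.

\begin{lemma}
The set $Z$ is not empty.
\end{lemma}

\begin{proof}
Otherwise $\sF$ has a holomorphic first integral near each point of $M$. Every codimension two component of $\sing(\sF)$ meets $M$, and the transverse Baum--Bott index is constant at its general points (see \cite[\S3]{CLN13}). A plane germ with first integral $\prod f_i^{m_i}$ has index
\[
-\sum_{i<j}\frac{(m_i-m_j)^2}{m_im_j}\,(f_i\cdot f_j)\leq 0 .
\]
So all indices of the restriction of $\sF$ to a general plane are nonpositive. But their sum is $(\deg\sF+2)^2$.
\end{proof}

We next show that near a point of $Z$ the set $M$ consists of whole fibers of $F_x$. Use coordinates centered at $x$, write $F=F_x=f/g$ in lowest terms, and let $\bar F(w)=\overline{F(\bar w)}$.

\begin{lemma} \label{irredlemma}
Let $\Theta\subset\bP^1\times\bP^1$ be an irreducible algebraic curve on which both projections are nonconstant. Then the closure of $\{(z,w): (F(z),\bar F(w))\in\Theta\}$ is irreducible as a germ at the origin.
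\end{lemma}

\begin{proof}
Let $U$ be a ball so small that the components of the germ are represented in $U\times U$. Let $U_1\to U$ and $U_2\to U$ be projective resolutions of the indeterminacy of $F$ and $\bar F$, with fibers $E_1,E_2$ over the origin. Remove finitely many points from $\Theta$ to obtain a smooth curve $\Theta'$ with two properties. First, the coordinates of its points are regular values of $F$ and $\bar F$. Second, each point of $E_1$ or $E_2$ with such a value lies on an irreducible compact curve in $E_1$ or $E_2$ on which the function is nonconstant. The preimage $N\subset U_1\times U_2$ of $\Theta'$ is a manifold. It suffices to show that the strict transform of each component $\sH$ of the germ meets $N\cap(E_1\times E_2)$, and that this set lies in one connected component of $N$.

The strict transform of $\sH$ meets $E_1\times E_2$ in a compact analytic set. Suppose its image in $\Theta$ is finite. After M\"obius transformations, $F(z)$ and $\bar F(w)$ are then bounded on $\sH$ near the origin. So $f(z)$ vanishes on $\sH\cap\{g(z)=0\}$. By dimension, $\sH$ contains the product of a component of $\{f=g=0\}$ with $U$. But $\bar F(w)$ is unbounded on this product. Thus the image is infinite and meets $\Theta'$.

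Now take $(y_1,y_2)\in N\cap(E_1\times E_2)$, and a curve $T\subset E_2$ through $y_2$ as above. Let $\Theta''$ be a component through $(F(y_1),y_2)$ of the preimage of $\Theta$ in $\bP^1\times T$. Since $\C(F)$ is algebraically closed in the field of meromorphic functions on $U$, the variety
\[
\{(z,\tau)\in U_1\times T:(F(z),\tau)\in\Theta''\}
\]
is irreducible, so its part over $\Theta'$ is connected. Hence the component of $N$ through $(y_1,y_2)$ meets $E_1\times E_2$ over every point of $\Theta'$, and it contains $(z,y_2)$ whenever $F(z)=F(y_1)$. By symmetry we may also move the second coordinate within its fiber. So this component contains all of $N\cap(E_1\times E_2)$.
\end{proof}

By a \emph{real curve} we mean the set of nonisolated points of a one-dimensional real-algebraic subset of $\bP^1$.

\begin{lemma} \label{curvelemma}
For $x\in Z$ there is a unique real curve $S_x$ such that $M=\overline{F_x^{-1}(S_x)}$ near $x$.
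\end{lemma}

\begin{proof}
By \cite[Lemma~5.2]{Lebl}, applied to the local components of $H$, the function $F_x$ maps $H^*$ near $x$ into a real-algebraic curve. Let $\Theta_k$ be the components of its complexification that have infinitely many real points. Let $\sH_k$ be the irreducible germs given by Lemma~\ref{irredlemma}, and let $\rho$ be a local defining function of $H$. Let $S_x$ consist of the nonisolated real points of those $\Theta_k$ for which the complexification of $\rho$ vanishes on $\sH_k$.

The set $F_x^{-1}(S_x)$ lies in $H$ and has pure dimension $2n-1$, so it lies in $M$. For the other $k$, the real points of $\sH_k\cap\{\rho=0\}$ have dimension at most $2n-2$, as does each fiber of $F_x$. So $F_x^{-1}(S_x)$ is dense in $M$ near $x$. Uniqueness holds because $F_x$ takes every value in every neighborhood of $x$.
\end{proof}

It follows that $Z=\{f=g=0\}$ near $x\in Z$. Near a point of $M\setminus Z$ there is a holomorphic first integral, and hence no point of $Z$. So $Z$ is an algebraic set of pure dimension $n-2$. As $n\geq 4$, it is connected. For $y\in Z$ near $x\in Z$ there is a rational function $r$ with
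\begin{equation} \label{transition}
F_x=r\circ F_y, \qquad S_y=r^{-1}(S_x).
\end{equation}

Let $C\subset Z$ be an irreducible algebraic curve with normalization $\nu\colon\tilde C\to C$. Call $s\in\tilde C$ \emph{ordinary} if $\deg r=1$ for $x=\nu(s)$ and all $y=\nu(s')$ with $s'$ near $s$. Call it \emph{special} otherwise.

\begin{lemma} \label{stratlemma}
Each curve in $Z$ has finitely many special points. All but finitely many points of $Z$ are images of ordinary points of curves in $Z$.
\end{lemma}

\begin{proof}
Fix $x\in Z$ and a small ball $U$ about it. For $y\in Z\cap U$ let $\delta(y)=\deg r$ in \eqref{transition}. This is the largest degree of a rational function through which $F_x$ factors near $y$. It is at most the multiplicity at $y$ of a general fiber of $F_x$, so it is bounded. The critical values of $r$ are among the finitely many critical values of $F_x$. Hence only finitely many coverings $r$ occur, up to isomorphism.

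For each of them, the equation $r(T)=F_x$ defines a normal branched covering of $U$, and $F_x$ factors through $r$ near $y$ exactly when this covering has a local section at $y$. In a Galois closure, this says that the stabilizer of some point over $y$ lies in a given subgroup. The condition therefore fails on an analytic set. So the sets $\{\delta\leq k\}$ are analytic, which gives the first claim.

If $V\subset Z$ is irreducible and algebraic, it follows that the singular points of $V$, together with the points where $K_y$ is not locally constant along $V$, form a proper analytic, hence algebraic, subset. By induction we get an algebraic stratification of $Z$ with $K_y$ locally constant on the strata. A point of a stratum of positive dimension is an ordinary point of a curve in the closure of that stratum.
\end{proof}

Fix an ordinary base point $s_0\in\tilde C$ and put $F=F_{\nu(s_0)}$. We can continue $F$ along paths of ordinary points. Loops change it by M\"obius transformations, which form a countable group $\Gamma$, the \emph{monodromy} of $C$. Join $s_0$ to each special point $s_k$ by a path. At its end, $F_{\nu(s_k)}=r_k\circ F$. Let $\approx$ be the equivalence relation on $\bP^1$ generated by $\Gamma$ and by the fibers of the $r_k$. Its graph is a countable union of algebraic curves.

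\section{Extending transverse structures} \label{extsec}

Call a sheaf of sets on $X$ \emph{transverse} if it has two properties.
\begin{enumerate}[(i)]
\item On each flow box $\Delta^{n-1}\times\Delta$ of $\sF$, it is the inverse image of a sheaf on the transverse disc $\Delta$.
\item Two sections over a connected open set are equal if they have the same germ at one point.
\end{enumerate}
The next lemma is a foliated analogue of the Hironaka--Matsumura theorem~\cite{HM} on functions near a curve in $\bP^n$.

\begin{lemma} \label{extlemma}
Let $\sS$ be a transverse sheaf and $\nu\colon\tilde C\to\bP^n$ the normalization of an irreducible curve. Suppose that for each $s\in\tilde C$ we have a section $\phi_s$ of $\sS$ over $U_s\cap X$, where $U_s$ is a ball about $\nu(s)$. Suppose that $\phi_{s'}=\phi_s$ near $\nu(s')$ for $s'$ near $s$. Then all the $\phi_s$ are restrictions of one section over $X$.
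\end{lemma}

\begin{proof}
Let $Y\to X$ be the \'etale space of $\sS$, which is Hausdorff by (ii). Let $\sG\subset PGL_{n+1}(\C)$ be the dense Zariski open set of those $g$ for which $g\nu(\tilde C)$ lies in $X$ and is not contained in a leaf. For $g\in\sG$ near the identity, the $\phi_s$ give a lift of $g\nu$ to $Y$.

We claim that the lifts of the maps $g\nu$ form a covering space of $\sG$. Fix $g_0\in\sG$ and $s\in\tilde C$. Take a flow box about $g_0\nu(s)$ with transverse coordinate $t$, over which $Y=\Delta^{n-1}\times Y'$. Since $t\circ g_0\nu$ is nonconstant, we may shrink $\Delta$ so that the following holds for all $g$ near $g_0$. Some connected open set $D_g\subset\tilde C$, containing a fixed disc about $s$, is mapped properly onto $\Delta$ by $t\circ g\nu$. A lift of $g\nu$ gives a map $D_g\to Y'$. Its image is connected, and is proper and \'etale over $\Delta$, so it is a single sheet. Thus on $D_g$ the lift is given by a section over the whole box. Finitely many of the fixed discs cover $\tilde C$. Hence there is a neighborhood of $g_0$ such that any lift over one of its points continues uniquely over all of it. This proves the claim.

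Let $\hat\sG$ be the component of this covering that contains our lift. Fix $s_0\in\tilde C$ where $\nu$ is an immersion. The map $e\colon\sG\to X$, $e(g)=g\nu(s_0)$, is a surjective submersion. Its fibers are Zariski open in cosets of a connected group, so they are connected. Let $Y_0\subset Y$ be the set of values at $s_0$ of the lifts in $\hat\sG$. Such a value does not change when $g$ moves in a fiber of $e$. Therefore a local section of $e$ over a ball gives a section of $Y_0$ over that ball through any prescribed point. So $Y_0\to X$ is a connected covering, hence an isomorphism. By (ii) the resulting section agrees with all the $\phi_s$.
\end{proof}

\section{Schwarz reflection} \label{schwarzsec}

For a real curve $S$, let $S^\C\subset\bP^1\times\bP^1$ be the Zariski closure of $\{(a,\bar a):a\in S\}$. Define
\[
\sigma(S)=\{b\in\bP^1:(a,\bar b)\in S^\C\text{ for some }a\in S\}.
\]
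This is the image of $S$ under all branches of its Schwarz reflection. It is a compact semialgebraic set of pure dimension one containing $S$.

\begin{lemma} \label{reflectlemma}
If $r$ is a nonconstant rational function, then $\sigma(r^{-1}(S))=r^{-1}(\sigma(S))$.
\end{lemma}

\begin{proof}
Let $T=r^{-1}(S)$. Each component of $(\mathrm{id}\times\bar r)^{-1}(S^\C)$ maps onto a component of $S^\C$, so it contains infinitely many points $(r(b),\bar b)$ with $b\in T$. Hence
\[
(\mathrm{id}\times\bar r)^{-1}(S^\C)=(r\times\mathrm{id})(T^\C).
\]
Now $r(b)\in\sigma(S)$ means that the left side contains a point $(a,\bar b)$ with $a\in S$. And $b\in\sigma(T)$ means the same for the right side.
\end{proof}

By \eqref{transition} and the connectedness of $Z$, the equality $\sigma(S_x)=S_x$ holds either for all $x\in Z$ or for none. These are the two cases of the proof.

\begin{lemma} \label{reallemma}
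If $\sigma(S)=S$, then the rational functions that are real on $S$ form a field $\R(W)$ with $W$ nonconstant, and $S=W^{-1}(\RP^1)$.
\end{lemma}

\begin{proof}
Let $u$ be the coordinate on $\bP^1$, let $P(u,\bar u)$ define $S^\C$, and let $L$ be an algebraic closure of $\C(u)$. Regard convergent Puiseux series as functions of a small $s>0$, and let $c$ be their complex conjugation. Call a $\C$-embedding $\iota$ of $L$ into the Puiseux series \emph{admissible} if $\iota(u)(s)\in S$ for small $s$. Then $c\iota(u)$ is algebraic over $\C(\iota(u))$. So $\tau_\iota=\iota^{-1}c\iota$ is an antilinear involution of $L$, and $P(u,\tau_\iota u)=0$. Let $\sT$ be the set of these involutions. It is stable under conjugation by $\operatorname{Gal}(L/\C(u))$, and an element of $\C(u)$ is real on $S$ exactly when it is fixed by $\sT$.

If $\iota$ is admissible and $\tau\in\sT$, then $c\iota\tau(u)$ takes values in $\sigma(S)=S$. So $c\iota\tau$ is admissible, and its involution is $\tau\tau_\iota\tau$. Thus $\sT$ is stable under conjugation by its own elements.

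We claim that $u$ has a finite orbit under the group generated by $\sT$. The argument is that of Dietzmann's lemma in group theory. The element $\tau u$ takes at most $d$ values for $\tau\in\sT$, where $d=\deg P$. Given $\tau_1\cdots\tau_mu$ with $m>d$, choose $i<j$ with $\tau_iu=\tau_ju$. By conjugating the other letters, move $\tau_j$ to the right end and $\tau_i$ next to it. Then cancel them using $\tau_i\tau_ju=u$. So words of length at most $d$ suffice. Consecutive elements $\tau_1\cdots\tau_{k-1}u$ and $\tau_1\cdots\tau_ku$ are related by $P$ or $\bar P$, so the orbit is finite.

Let $O$ be the orbit of $u$ under the even words, and let $E\subset\C(u)$ be the subfield fixed by them. The set $O$ is Galois stable, so $\prod_{v\in O}(T-v)$ has coefficients in $E$. Hence $E\neq\C$, and $O$ contains all conjugates of $u$ over $E$. For $e\in E$, the element $\tau e$ does not depend on $\tau\in\sT$, so it is Galois invariant and lies in $E$. Thus $\sT$ defines a real structure on $E$, whose fixed field consists of the functions real on $S$. This structure has real points. By L\"uroth's theorem the fixed field is $\R(W)$, and $E=\C(W)$.

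The composite of an admissible embedding with an even word is admissible. So the fiber of $W$ through a general point of $S$ lies in $S$. By continuity $S=W^{-1}(I)$, where $I=W(S)$. Suppose $I\neq\RP^1$. We may assume that $(-\infty,0)$ is a component of $\RP^1\setminus I$. At a zero or pole of $W$ of order $m$, the curve $S$ then has exactly $m$ half-branches. A real-algebraic curve has an even number of half-branches at each point, so $W=V^2$ for a rational function $V$. But $V$ is real on $S$ and is not in $\R(W)$, a contradiction.
\end{proof}

\section{Hypervarieties defined by real meromorphic functions} \label{realsec}

In this section $\sigma(S_x)=S_x$ for all $x\in Z$. By Lemma~\ref{reallemma}, the elements of $K_x$ that are real on $M$ form a field $\R(W_x)$, and $M=\overline{W_x^{-1}(\RP^1)}$ near $x$. For $y\in Z$ near $x$ we get $W_x=B\circ W_y$, where $B$ is rational and $B^{-1}(\RP^1)=\RP^1$. Such a $B$ has no real critical values. It restricts to a covering of the circle, whose deck group is cyclic and transitive on fibers.

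For a curve $C\subset Z$, repeat the construction at the end of \S~\ref{basicsec} with $W_x$ in place of $F_x$. We obtain a multivalued function $W$, a group $\Gamma\subset PGL_2(\R)$, functions $B_k$ at the special points $s_k$, and a relation $\approx$. Let $N_k$ be the deck group of $B_k$ on $\RP^1$. Let $G$ be the countable group of real-analytic diffeomorphisms of $\RP^1$ generated by $\Gamma$ and the $N_k$. Its orbits are the real classes of $\approx$.

\begin{lemma} \label{normallemma}
If $p=\nu(s_k)$ is the image of an ordinary point of some curve $C'\subset Z$, then $N_k$ is normal in $G$.
\end{lemma}

\begin{proof}
Take that ordinary point as the base point of $C'$, with coordinate $W_p$. We mark the objects attached to $C'$ with primes, and write $[a]$ for the class of $a$ under $\approx'$.

Let $\sS$ be the sheaf of maps from open subsets of $X$ to $\bP^1/{\approx'}$ that locally have the form $[\psi(t^{1/m})]$. Here $t$ is a transverse coordinate, $\psi$ is a holomorphic map from a disc to $\bP^1$, and the class is required not to depend on the choice of the root. If two holomorphic maps from a disc to $\bP^1$ are equivalent at uncountably many points, then they satisfy one of the countably many algebraic equations of $\approx'$, so they are equivalent everywhere. Hence $\sS$ is transverse.

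We have sections $[W']$ near the ordinary points of $C'$, and $[(B_l')^{-1}(W_{p_l'})]$ near its special points $p_l'$. By Lemma~\ref{extlemma} they extend to a section $\phi$ over $X$.

Near $p$ we have $\phi=[W_p]$. By analytic continuation, $\phi=[B_k(W)]$ near every ordinary point of $C$, for every branch of $W$. As $W$ takes all values, we obtain $B_k(\gamma a)\approx'B_k(a)$ for all $\gamma\in\Gamma$ and all $a$.

Now let $q=\nu(s_l)$ be any special point of $C$, and let $U$ be a small ball about $q$. The polynomial equation $B_l(T)=W_q$ is irreducible over the meromorphic functions on $U$. Indeed, the coefficients of a monic factor are first integrals. They are real on $M$, since all the roots are real there. So they lie in $\R(W_q)$, over which the equation is irreducible. Therefore the set
\[
\{(z,a)\in(U\cap X)\times\bP^1: W_q(z)=B_l(a)\text{ is a regular value of }B_l\}
\]
is a connected manifold. The equality $\phi(z)=[B_k(a)]$ holds on a nonempty open subset of it, hence everywhere. So for real $a$ and $b$, the equality $B_l(a)=B_l(b)$ implies $B_k(a)\approx'B_k(b)$.

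We have shown that $B_k(ga)\approx'B_k(a)$ for all $g\in G$ and $a\in\RP^1$. Since $G'$ is countable and the maps are analytic, for each $g$ there is a $g'\in G'$ with $B_k\circ g=g'\circ B_k$. Thus $g$ normalizes the deck group of $B_k$.
\end{proof}

\begin{prop} \label{propA}
If $\sigma(S_x)=S_x$ on $Z$, then $\sF$ has a rational first integral.
\end{prop}

\begin{proof}
As $\dim Z\geq 2$, there is a curve $C\subset Z$ that avoids the finite exceptional set of Lemma~\ref{stratlemma}. By Lemma~\ref{normallemma}, the product $N=N_1\cdots N_m$ is a finite normal subgroup of $G$. The symmetric functions of the points $\zeta_1\cdots\zeta_ma$, $\zeta_k\in N_k$, are rational in $a$, because these points are obtained by composing the correspondences $B_k^{-1}\circ B_k$. They are $N$-invariant and not all constant. So the rational functions that are $N$-invariant on $\RP^1$ form a field $\C(Q)$ with $Q$ nonconstant. This field is preserved by $\Gamma$ and is contained in every $\C(B_k)$.

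Hence $Q(W)$ gives a first integral near every point of $\tilde C$, special or not, well defined up to a M\"obius transformation. Apply Lemma~\ref{extlemma} to the sheaf of nonconstant $\bP^1$-valued first integrals modulo $PGL_2(\C)$. As $X$ is simply connected, the resulting section comes from a single meromorphic function on $X$. By Levi's extension theorem this function is rational.
\end{proof}

\section{Invariant harmonic functions} \label{harmsec}

Now suppose that $S'_x=\sigma(S_x)$ differs from $S_x$ for all $x\in Z$. Let $h_x$ be the bounded harmonic function on $\bP^1\setminus S_x'$ with boundary values $0$ on $S_x$ and $1$ on $S_x'\setminus S_x$, apart from finitely many points. It is unique, so Lemma~\ref{reflectlemma} gives $h_y=h_x\circ r$ in \eqref{transition}. Following a general path from $S_x$ to $S_x'\setminus S_x$, we find a component of $\bP^1\setminus S_x'$ on which both boundary values occur. On this component $h_x$ is nonconstant.

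Fix any curve $C\subset Z$, and let $S$, $S'$, $h$ be the objects at its base point. All three are invariant under $\approx$. We use the theorem of Gaffney and Lazarsfeld~\cite{GL}: an irreducible normal variety that is a branched covering of $\bP^m$ of degree at most $m$ has no nontrivial connected finite unramified covering.

\begin{lemma} \label{finitelemma}
The monodromy $\Gamma$ of $C$ is finite.
\end{lemma}

\begin{proof}
Suppose not. The M\"obius transformations preserving $S$ and $S'$ form an infinite semialgebraic group that preserves $h$. It contains a one-parameter subgroup, generated by a holomorphic vector field. The dual form is $\omega=\kappa\,du/u$ or $\omega=du$ in a suitable coordinate $u$. The contraction of $\partial h$ with the vector field is holomorphic and purely imaginary. So $\partial h=ic_D\,\omega$, with $c_D\in\R$, on each of the finitely many components $D$ of $\bP^1\setminus S'$.

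Let $\gamma$ be a branch of one of the curves that make up $\approx$. Continuing it to a component with $c_D\neq0$, we find $\gamma^*\omega=c\,\omega$, where $c$ is one of the ratios $c_D/c_{D'}$. The constants $c$ that occur form a finite subset of $\R^*$ closed under multiplication, so $c=\pm1$. Thus $\omega^2$ is $\Gamma$-invariant and descends through every $r_k$. By Lemma~\ref{extlemma}, applied to the meromorphic quadratic differentials $q(t)\,dt^2$, the form $F^*\omega^2$ extends to a rational quadratic differential $\beta$ on $\bP^n$.

Let $Y\to\bP^n$ be the irreducible normal covering of degree at most two on which $\sqrt\beta$ is a closed rational one-form. Let $Y^\circ$ be the part of $Y$ over the complement of a hypersurface containing $\sing(\sF)$ and the divisor of $\beta$. Put $\Lambda=2\pi i\kappa\Q$ or $\Lambda=0$, according to the form of $\omega$. The periods of $\sqrt\beta$ define a homomorphism
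\[
\chi\colon\pi_1(Y^\circ)\to\C/\Lambda .
\]

Near $x\in Z$ we have $\beta=F_x^*\beta_x$ with $\beta_x$ rational, since $\beta/dF_x^2\in K_x$. The property that $\beta_x$ is the pullback of $\omega^2$ by an algebraic function is locally constant on $Z$, by \eqref{transition}. It holds on $C$, hence on all of $Z$. So $\chi$ vanishes on loops lying over a small neighborhood of any point of $Z$.

Let $A\subset Y$ be the set of points near which $\chi$ is nonzero on arbitrarily small loops. It is closed and is a union of strata of an algebraic Whitney stratification, so it is algebraic. Its image in $\bP^n$ misses $Z$, so $\dim A\leq1$. As $Y$ is normal, $\chi$ factors through $\pi_1(Y\setminus A)$. Since $n\geq4$, the preimage in $Y$ of a general plane misses $A$. This preimage is an irreducible normal covering of $\bP^2$ of degree at most two. The image under $\chi$ of its fundamental group is finitely generated, abelian and torsion free, so it is zero by the theorem of Gaffney and Lazarsfeld. By Zariski's theorem on fundamental groups of general plane sections, $\chi=0$.

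So the periods form a finitely generated subgroup of $\Lambda$. Hence $u\circ F$ has finitely many branches under analytic continuation. But $u\circ\gamma\circ F$ is a branch for every $\gamma\in\Gamma$, a contradiction.
\end{proof}

Replace $\tilde C$ by a finite branched covering $C_0$ that kills $\Gamma$, and keep the notation $\nu\colon C_0\to\bP^n$. Now $F$ is single valued away from finitely many points $s_1,\ldots,s_m\in C_0$, near which $F_{\nu(s_k)}=r_k\circ F$. Let $\Theta_j\subset\bP^1\times\bP^1$ be the reduced curve of pairs that can be joined in at most $j$ steps, each step staying in a fiber of some $r_k$. Let $d_j$ be its degree over the first factor.

\begin{lemma} \label{growthlemma}
The numbers $d_j$ grow at most polynomially.
\end{lemma}

\begin{proof}
Let $\ell=\{h=\lambda\}$ be a nonempty regular level set, with $0<\lambda<1$. By the maximum principle, each component of $\{h>\lambda\}$ or $\{h<\lambda\}$ contains a one-sided collar of an edge of the finite graph $S'$. So there are finitely many such components. The components of $\bP^1\setminus S'$ are finitely connected, and therefore $\ell$ also has finitely many components.

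On each component of $\ell$ let $\theta$ be a primitive of $d^ch$, after cutting closed components at one point. A point of $\ell$ is determined by its component and its value of $\theta$. Each $r_k$ restricts to a finite covering from $\ell$ onto a level set of $h_{\nu(s_k)}$, and it preserves $d^ch$. Hence $\theta(b)-\theta(a)$ takes finitely many values on pairs $a,b\in\ell$ with $r_k(a)=r_k(b)$. Sums of at most $j$ elements of a finite set take polynomially many values. Finally, the fiber of $\Theta_j$ over a general $a\in\ell$ consists of $d_j$ points of $\ell$.
\end{proof}

We also need the following consequence of the theorems of Andreotti~\cite{Andreotti} and Hartshorne \cite[Theorem~6.7]{Hartshorne}. If a connected normal complex surface contains a compact divisor of positive self-intersection, then any three meromorphic functions on it are algebraically dependent. Intersection numbers on normal surfaces are Mumford's.

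\begin{prop} \label{propB}
If $\sigma(S_x)\neq S_x$ on $Z$, then $\sF$ has a rational first integral.
\end{prop}

\begin{proof}
We first show that $F$ is algebraic on a general line through the base point $\nu(s_0)$. We may assume that $F$ is nonconstant on the line. Choose a point $[e]\notin C$ on it. Let $\Sigma$ be the total space of $\nu^*\sO(1)$, and identify $C_0$ with the zero section, so that $C_0^2>0$. Map $\Sigma$ to the cone over $C$ with vertex $[e]$ by
\[
\psi(s,\lambda)=[z+\lambda(z)e],
\]
where $z\in\C^{n+1}$ represents $\nu(s)$. Cover $C_0$ in $\Sigma$ by disjoint small bidiscs $U_k$ about the $s_k$, and by a thin connected neighborhood $U_0$ of the complement in $C_0$ of smaller discs about the $s_k$. We have nonconstant meromorphic functions $f_0=F\circ\psi$ on $U_0$ and $f_k=F_{\nu(s_k)}\circ\psi$ on $U_k$. On $U_0\cap U_k$ they satisfy $f_k=r_k\circ f_0$.

Fix $j$. Let $Y_0\to U_0$ be the normal branched covering of degree $d_j$ defined by the equation $(f_0,b)\in\Theta_j$ in the unknown $b$. Let $Y_k\to U_k$ be defined by $(f_k,b)\in(r_k\times\mathrm{id})(\Theta_j)$. The preimage of this last curve under $r_k\times\mathrm{id}$ lies between $\Theta_j$ and $\Theta_{j+1}$. So $Y_k$ has degree $d_j+e_k$ with $0\leq e_k\leq d_{j+1}-d_j$. Over $U_0\cap U_k$, the covering $Y_0$ is a union of components of $Y_k$. Gluing gives a normal surface $Y$, a map $\pi\colon Y\to\Sigma$, and a meromorphic function $b$ on $Y$.

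Write $\pi^*C_0=D+D'$, where $D$ consists of the components that meet $Y_0$. Then $D$ is compact and has degree $d_j$ over $C_0$. The divisor $D'$ has degree $e_k$ over $C_0\cap U_k$, and meets $D$ only over the points $s_k$. Thus
\begin{equation} \label{selfint}
D^2=d_j\,C_0^2-\sum_k(D\cdot D')_{s_k}.
\end{equation}

We claim that $(D\cdot D')_{s_k}\leq c_ke_k$ with $c_k$ independent of $j$. Blow up $U_k$ over $s_k$ until $f_k$ is holomorphic near the exceptional set and its fiber through the point where the strict transform $\hat C_0$ meets that set forms, together with $\hat C_0$, a normal crossing divisor. The total transform of $C_0$ is $\hat C_0+E_0$, with $E_0$ exceptional. Let $\hat\pi$ be the normalized pullback of $Y_k$ to the blowup. Near that point of $\hat C_0$ it is branched only along the normal crossing divisor. So the preimage of $\hat C_0$ is locally irreducible, and the strict transforms $\hat D$ and $\hat D'$ are disjoint. The Mumford pullbacks of $D$ and $D'$ are $\hat D+E$ and $\hat D'+E'$, where $E,E'\geq0$ and $E+E'=\hat\pi^*E_0$. Hence
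\[
(D\cdot D')_{s_k}=E\cdot\hat D'\leq\hat\pi^*E_0\cdot\hat D'=e_k\,(E_0\cdot\hat C_0),
\]
which proves the claim.

By Lemma~\ref{growthlemma}, $\liminf d_{j+1}/d_j=1$. So \eqref{selfint} gives $D^2>0$ for some $j$. On some component of $Y$, the function $b$ is therefore algebraic over $\C(\Sigma)$. Since $f_0$ is algebraic over $\C(b)$, it is algebraic over $\C(\Sigma)$ too. Restricting to the fiber over $s_0$, we see that $F$ is algebraic on our line.

Use affine coordinates centered at $\nu(s_0)$, write $F=f/g$, and parametrize the lines as $\lambda\mapsto\lambda(1,v)$, $v\in\C^{n-1}$. For a polynomial $P$ of degree at most $d$, the identity $g^dP(\lambda,f/g)=0$ on such a line is a linear system in the coefficients of $P$, whose entries are polynomials in $v$. It has a nonzero solution on a Zariski closed set of $v$. By Baire's theorem this set is all of $\C^{n-1}$ for some $d$, and then there is a nonzero solution with coefficients in $\C[v]$. So $F$ is an algebraic function on $\bP^n$. The coefficients of its minimal polynomial are rational first integrals, and they are not all constant.
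\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Propositions~\ref{propA} and~\ref{propB}, $\sF$ has a rational first integral $R$, so all leaves are compact. By \cite[Lemma~6.5]{Lebl}, a connected invariant semianalytic set of dimension $2n-1$ lies in $\overline{R^{-1}(S)}$ for a real-algebraic curve $S$. Apply this to the components of $M$. Finally, stratify $\overline{R^{-1}(S)}$ by connected semialgebraic analytic manifolds. Each stratum of dimension $2n-1$ either lies in $H$ or meets it in a set of smaller dimension. So $M$ is the closure of a union of strata.
\end{proof}

\begin{remark} \label{rem:three}
We used $n\geq4$ three times: to know that $Z$ is connected, to find a plane missing $A$ in Lemma~\ref{finitelemma}, and to find a curve avoiding a finite set in Proposition~\ref{propA}. The last use seems the most serious. When $n=3$ the set $Z$ is a curve, and we cannot rule out a point $x\in Z$ where $W_x$ becomes composite along every branch of $Z$.
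\end{remark}

\section{Nonalgebraic hypervarieties with noncompact leaves} \label{examplesec}

If a nonzero real polynomial vanishes on a Levi-flat hypersurface, then a general leaf lies in an algebraic Segre variety (see \cite[\S2]{Lebl}). So a Levi-flat hypersurface none of whose leaves lies in a complex algebraic hypersurface is contained in no proper real-algebraic subvariety.

\begin{example}
We prove Theorem~\ref{planethm}. The foliation we use is classical. It is a hypergeometric Riccati foliation, and it also arises from Halphen's equations (see~\cite{Guillot}).

Let $\Gamma\subset\operatorname{Aut}(\D)$ be the triangle group of type $(m,m,m)$, $m\geq4$. Let $\D'$ be the disc with the elliptic fixed points removed. With the diagonal action, $(\D'\times\bP^1)/\Gamma$ is a $\bP^1$-bundle over $\bP^1$ minus three points. Move an elliptic point to the origin. Its stabilizer is generated by $(z,c)\mapsto(\epsilon z,\epsilon c)$, where $\epsilon=e^{2\pi i/m}$. The coordinates
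\[
s=z^m,\qquad \eta=c/z
\]
trivialize the bundle over a punctured disc. We use them to extend it to a $\bP^1$-bundle over $\bP^1$.

The diagonal $c=z$ extends to a section $E$, given by $\eta=1$. Away from the three points, the normal bundle of $E$ is identified with $T\bP^1$ by $\partial_c\mapsto\partial_z$. Its local generator $\partial_\eta=z\partial_c$ goes to $z\partial_z=ms\partial_s$. Hence $E^2=2-3=-1$, and contracting $E$ gives $\bP^2$.

Let $H$ be the closure of the image of $\D'\times\{|c|=1\}$. It is disjoint from $E$, so we may regard it as a subset of $\bP^2$. Away from the three added fibers it is a smooth Levi-flat hypersurface with local first integral $c$. It meets each added fiber only at $\eta=\infty$. There, with $\xi=1/\eta$, it is given by
\[
|s|^2=|\xi|^{2m},
\]
and $s/\xi^m=c^m$ is a meromorphic first integral. So $H$ is a hypervariety with exactly three singular points. It is irreducible because $H^*$ is connected and dense. The leaves are the images of the sets $\D'\times\{c\}$. Since $\Gamma$ is cocompact, all its orbits on the unit circle are dense. So every leaf is dense in $H$.
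\end{example}

\begin{example}
We prove Theorem~\ref{nochowthm}. As in~\cite{Lebl15}, we absorb the umbrella handles of a semianalytic hypersurface into an algebraic one.

Choose $a_1,a_2>0$ with $a_1/a_2$ irrational. Let $\Lambda_j=a_j\Z+i\Z$ and $E_j=\C/\Lambda_j$, and let $\wp_j\colon E_j\to\bP^1$ be the Weierstrass function, which commutes with conjugation. Put $k=n-2$. Identify $\C^{n+1}$ with the space of pairs $(p,q)$ of binary forms of degrees $1$ and $k$. Call $u\in E_1$ a \emph{root} of $p$ if $p$ vanishes at $\wp_1(u)$, and define the roots $v\in E_2$ of $q$ in the same way. Every point is a root of the zero form. Let
\[
M=\{[p:q]: 2\Im u+2\Im v\equiv\tfrac13 \bmod 1\text{ for some roots $u$ of $p$ and $v$ of $q$}\}.
\]
This set contains $\{p=0\}$ and $\{q=0\}$. Elsewhere it is the pullback from $\bP^1\times\bP^k$ of the image of a Levi-flat hypersurface under the finite map $E_1\times E_2^k\to\bP^1\times\bP^k$. The leaves upstairs are given by $u+v_1=\text{const}$. As $a_1\Z+a_2\Z$ is dense in $\R$, each of them is dense in a real hypersurface. So no leaf of $M$ lies in a complex algebraic hypersurface.

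In $E_2^k$ consider the hypersurfaces
\[
2\Im v_1\equiv\tfrac13,\qquad 2\Re v_1\equiv0,\qquad \Im(v_1+v_2)\equiv\tfrac13,\qquad \Re(v_1-v_2)\equiv0,
\]
omitting the last two if $k=1$. Imaginary parts are taken modulo $1$ and real parts modulo $a_2$. These hypersurfaces are Levi-flat. They are also semialgebraic, because each circle $\Im v=\text{const}$ or $\Re v=\text{const}$ in $E_2$ is a component of the fixed set of an antiholomorphic involution. Let $A\subset\bP^n$ be the real Zariski closure of the pullback of their images in $\bP^k$. Levi-flatness is a polynomial condition on each irreducible component, so $A$ is an algebraic Levi-flat hypervariety. It contains every $[p:q]$ with $q\neq0$ that has roots $v,v'$ of $q$ satisfying
\begin{equation} \label{handles}
\Im(v+v')\equiv\tfrac13,\qquad\text{or}\qquad \Re(v-v')\equiv0\ \text{ and }\ v\neq v'.
\end{equation}

It remains to show that $H=M\cup A$ is real-analytic. Consider a point $[p_0:q_0]$ with $q_0\neq0$. Take small disjoint discs about the roots of $q_0$, and lift them to $\C$. Let $V$ be the set of nearby $[p:q]$ for which there are roots $u,u'$ of $p$, and roots $v,v'$ of $q$ in a common disc, with
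\begin{equation} \label{localeq}
u-\bar u'+v-\bar v'\equiv\tfrac i3 \mod\Lambda_1 .
\end{equation}
If $\bar p$ and $\bar q$ are treated as independent variables, this condition defines a complex analytic set, by Remmert's proper mapping theorem. So $V$ is real-analytic. Taking $u'=u$ and $v'=v$ shows that $V$ contains $M$ near our point.

Conversely, let $[p:q]\in V$. If $p=0$, the point is in $M$. Otherwise $u'=\pm u$ in $E_1$. If $u'=-u$, the imaginary part of \eqref{localeq} gives the first condition in \eqref{handles}. If $u'=u$, the real part gives $\Re(v-v')=0$, since $v$ and $v'$ are close. Then either $v=v'$ and the point is in $M$, or the second condition in \eqref{handles} holds. Thus $H=V\cup A$ near $[p_0:q_0]$.

If $q_0=0$, then $p_0\neq0$. In this case define $V$ by requiring $u,u'$ to lie in a common small disc and reading \eqref{localeq} modulo $\Lambda_2$. Again $V$ is real-analytic and contains $M$ near our point. Points with $q=0$ are in $M$, and for the others the same two cases $u'=\pm u$ show that $V\subset M\cup A$. Hence $H$ is a Levi-flat hypervariety. As it contains $M$, it has noncompact leaves and lies in no proper real-algebraic subvariety.
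\end{example}

\end{document}
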